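\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\usepackage{microtype}
\usepackage{tikz}

\hideLIPIcs
\nolinenumbers
\title{Small Thresholds for Holes and Gons in Convex Drawings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\ccsdesc[500]{Mathematics of computing~Discrete mathematics}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{convex drawing, pseudolinear drawing, hole, Empty Hexagon theorem, Erd\H{o}s--Szekeres theorem}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Any 30 points in general position in the plane determine a $6$-hole.
Bergold, Orthaber, Scheucher, and Schr\"oder extended the existence of $6$-holes to convex drawings of $K_n$, with a bound on $n$ that exceeds $10^{40000}$.
We show that $n\geq 62$ suffices and that $n=30$ does not.
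We also prove their conjecture that $5$-holes exist for all $n\geq 13$.
Both upper bounds rest on a structure theorem that replaces the use of Ramsey-type results.
It further yields a pseudolinear subdrawing on $\Omega(n/\log n)$ vertices in every convex drawing, which is best possible up to a factor $O(\log\log n)$, and a $k$-gon with $k=(1-o(1))\log_2 n$, which is asymptotically optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Erd\H{o}s and Szekeres~\cite{ES35}, every large enough planar point set in general position has $k$ points in convex position, a \emph{$k$-gon}.
More than $2^{k-2}$ points are needed for this~\cite{ES60}, and Suk~\cite{Suk} proved that $2^{k+o(k)}$ are enough.
A $k$-gon with no further point in its convex hull is a \emph{$k$-hole}.
Ten points force a $5$-hole~\cite{Harborth}, whereas no number of points forces a $7$-hole~\cite{Horton}.
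Gerken~\cite{Gerken} and Nicol\'as~\cite{Nicolas} showed that $6$-holes are unavoidable.
The exact threshold is $30$, by an example of Overmars~\cite{Overmars} and a computer proof of Heule and Scheucher~\cite{HS}.

We study these thresholds for drawings of $K_n$ on the sphere.
A drawing is \emph{simple} if its edges are simple curves, any two of which meet at most once, in a shared end-vertex or a crossing.
Two drawings are \emph{isomorphic} if, after relabeling, the same pairs of edges cross.
Every triangle of a simple drawing bounds two closed discs, its \emph{sides}, and a side is \emph{convex} if it contains each edge whose end-vertices it contains.
Following Arroyo, McQuillan, Richter, and Salazar~\cite{AMRS}, a simple drawing of $K_n$ is
\begin{itemize}
\item \emph{convex} if each triangle has at least one convex side;
\item \emph{f-convex} if it has a cell such that every side of a triangle that avoids this cell is convex.
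\end{itemize}
With that cell as the unbounded one, the f-convex drawings are exactly the \emph{pseudolinear} drawings~\cite{AMRSLevi}, so results on pseudoconfigurations of points apply to them.
Between the two classes lie the \emph{h-convex} drawings, which include all drawings by shortest arcs on the sphere.
Arroyo, Richter, and Sunohara~\cite{ARS} showed that an h-convex drawing splits into two pseudolinear parts.

\subparagraph{Holes in Convex Drawings.}
A \emph{$k$-gon} in a simple drawing is a subdrawing isomorphic to the straight-line drawing $\calC_k$ on $k$ points in convex position; we always assume $k\geq4$.
Its chords all lie in one of the two closed discs bounded by its plane $k$-cycle.
This disc is its \emph{convex side}, and the vertices in the interior of the disc are its \emph{interior vertices}.
A \emph{$k$-hole} is a $k$-gon without interior vertices.
Let $n(k)$ be the least integer such that, for all $n\geq n(k)$, all convex drawings of $K_n$ have a $k$-hole.

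Holes in drawings were introduced by Bergold, Orthaber, Scheucher, and Schr\"oder~\cite{BOSS}, whose main theorem is that $n(6)$ is finite.
They show that a minimal $k$-gon and its interior vertices induce an f-convex drawing, and they obtain the $k$-gon from the Ramsey-type theorem of Pach, Solymosi, and T\'oth~\cite{PST} in the version of Suk and Zeng~\cite{SZ}.
This gives $6$-holes for $n>5^{18225\log_2 9}$ and $5$-holes for $n>5^{8100\log_2 6}$, as well as gons and f-convex subdrawings on $(\log n)^{1/2-o(1)}$ vertices.
They ask for better bounds on all of these quantities, and we know of no later improvement.
One obstacle is that containing a hole is not monotone in $n$.
Their SAT computations show that a $5$-hole is forced for $n=11$ and for $13\leq n\leq16$, but not for $n=12$, which led them to conjecture that $n(5)=13$.

\medskip

In this paper we prove $31\leq n(6)\leq62$ (\Cref{thm:6holes,prop:30}).
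This determines $n(6)$ up to a factor of two and separates it from the threshold for point sets.
We also confirm that $n(5)=13$ (\Cref{thm:5holes}).
The central step is to find, on more than half of the vertices, a subdrawing that we call a fan (\Cref{lem:key}).
Holes of a fan are holes of the whole drawing, and a single type of $4$-tuple is all that keeps a fan from being pseudolinear.
Fans also give f-convex subdrawings on $n/(4\log_2 n)$ vertices (\Cref{thm:fconvex}) and extend Suk's bound to convex drawings (\Cref{cor:ES}).
Unlike in the h-convex case, an f-convex subdrawing of linear size need not exist (\Cref{prop:sublinear}).
Our upper bounds for holes use published computer-assisted theorems, but no new computation.

\section{Holes in Small Convex Drawings}\label{sec:holes}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:6holes}
Every convex drawing of $K_n$ with $n\geq62$ contains a $6$-hole.
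\end{theorem}

Throughout, $\calD$ is a convex drawing with vertex set $V$ and $n=|V|\geq3$, and $\calD[U]$ is the subdrawing induced by $U\subseteq V$.
We use the following known results.

\begin{lemma}[{\cite[Lemma~3.5 and Section~2]{AMRS}}]\label{lem:amrs}
In a convex drawing, the convex side of a $k$-gon contains every edge whose end-vertices it contains.
A side of a triangle is non-convex if and only if some vertex in its interior forms a $4$-gon with the triangle.
\end{lemma}

\begin{theorem}\label{thm:known}
An f-convex drawing has a $5$-hole if it has at least $10$ vertices~\cite{Harborth,Scheucher}, and a $6$-hole if it has at least $30$ vertices~\cite{HS}.
A convex drawing that contains a $9$-gon has a $6$-hole~\cite[Section~2]{BOSS}.
\end{theorem}

The last statement combines the lemma on minimal gons from~\cite{BOSS} with the pseudolinear version~\cite{Scheucher} of Gerken's theorem.

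\subparagraph{Pockets.}
We write $abcd$ for a $4$-gon in which $ac$ crosses $bd$.
It has five cells, which we regard as open sets.
The cell bounded by the $4$-cycle is its \emph{pocket}.
The other four are its \emph{quarters}, one at each edge of the $4$-cycle.
\Cref{lem:amrs} has two consequences that we use constantly:
an edge with both end-vertices outside a pocket avoids that pocket, and a non-convex side of a triangle contains the pocket of a $4$-gon that includes the triangle.
In particular, a convex drawing is f-convex if and only if one of its cells lies in all pockets.

A vertex $z$ in the quarter at $ad$ lies in the convex sides of both $abd$ and $acd$.
This determines how it is joined to the $4$-gon.

\begin{observation}\label{obs:quarter}
If a vertex $z$ lies in the quarter of $abcd$ at $ad$, then $zb$ crosses $ac$ and $zc$ crosses $bd$.
There are no other crossings between the $4$-gon and the edges $za,zb,zc,zd$.
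\end{observation}

\begin{lemma}\label{lem:merge}
Let $Q$ and $Q'$ be $4$-gons with disjoint pockets $F$ and $F'$.
Then $F'$ lies in a quarter of $Q$.
For each of the other three quarters of $Q$, some pocket contains $F\cup F'$ and is disjoint from that quarter.
\end{lemma}

\begin{proof}
The vertices of $Q$ lie on the boundary of $F$ and hence outside $F'$.
So the edges of $Q$ avoid $F'$, and $F'$ lies in a quarter of $Q=abcd$, say at $ad$.
Likewise $F$ lies in the quarter of $Q'=a'b'c'd'$ at $a'd'$.
Thus $b'$ is not on the boundary of $F$, so it is not a vertex of $Q$ and lies in the quarter at $ad$.

By \Cref{obs:quarter}, $abcb'$ is a $4$-gon; let $F^*$ be its pocket.
Its edges avoid $F$ and $F'$, so each of these sets lies in one of its cells.
Since both $ab$ and $bc$ bound $F$, we have $F\subseteq F^*$.
Hence the triangle $abc$ separates $F^*$ from the quarters of $Q$ at $ab$ and $bc$.
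If $F^*$ were disjoint from $F'$, it would lie in a quarter of $Q'$, necessarily the one at $a'd'$.
This is impossible because $b'$ is on the boundary of $F^*$.
So $F'\subseteq F^*$.
The quarter at $cd$ is handled in the same way by the $4$-gon $dcbb'$.
\end{proof}

\subparagraph{Fans.}
As in~\cite{BFROS}, we view a drawing from one vertex $v$.
Let $\Delta(x,y)$ be the side of the triangle $vxy$ that contains the clockwise angle at $v$ from $vx$ to $vy$.
Let $U\subseteq V$ contain $v$, and order $U\setminus\{v\}$ linearly by cutting the clockwise order around $v$ at some place.
We call $U$ a \emph{fan} with \emph{apex} $v$ if, for all $x<y$ in $U$, the side $\Delta(x,y)$ is convex and contains no vertex outside $U$.
The \emph{outer cell} is the cell of $\calD[U]$ between the last and the first edge at $v$; it lies in none of these sides.
One may picture $v$ far above all other vertices and $\Delta(x,y)$ as the region above $xy$.
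Mirroring the drawing reverses the order, so every statement on fans has a symmetric counterpart.

Fix a fan $U$.
By convexity, every vertex in the interior of $\Delta(x,z)$ lies between $x$ and $z$.
In particular, any interval of the order forms a fan together with $v$.
There are two types of triples $x<y<z$.
\begin{itemize}
\item If $y\in\Delta(x,z)$, then $xyz$ is a \emph{cap}.
The edges $yv,yx,yz$ divide $\Delta(x,z)$ into $\Delta(x,y)$, $\Delta(y,z)$, and a side of $xyz$.
\item Otherwise $xyz$ is a \emph{cup}.
Then $vy$ crosses $xz$, and $vxyz$ is a $4$-gon with convex side $\Delta(x,y)\cup\Delta(y,z)$.
The edge $xz$ divides this region into $\Delta(x,z)$ and the convex side of $xyz$.
\end{itemize}
A quadruple $a<b<c<d$ is \emph{inverted} if $abc$ and $bcd$ are cups while $abd$ and $acd$ are caps; see \Cref{fig:inverted}.
We then call $ad$ a \emph{reversed edge} with \emph{tail} $a$, \emph{head} $d$, and \emph{witnesses} $b$ and $c$.
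This is one of the two patterns that distinguish simple from pseudolinear $x$-monotone drawings in the work of Balko, Fulek, and Kyn\v{c}l~\cite{BFK}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (a) at (0,1.2); \coordinate (b) at (1.2,0.3);
\coordinate (c) at (2.8,0.3); \coordinate (d) at (4,1.2);
\fill[black!15] (a) .. controls (0.3,-1.1) and (3.7,-1.1) .. (d) -- (c) -- (b) -- cycle;
\foreach \p in {a,b,c,d} \draw[gray,->] (\p) -- (\p |- 0,2);
\draw (a)--(b)--(c)--(d) (a)--(c) (b)--(d);
\draw[very thick] (a) .. controls (0.3,-1.1) and (3.7,-1.1) .. (d);
\foreach \p in {a,b,c,d} \fill (\p) circle (1.8pt);
\node[left] at (a) {$a$}; \node[below] at (b) {$b$};
\node[below] at (c) {$c$}; \node[right] at (d) {$d$};
\node at (2,1.9) {to $v$};
\end{tikzpicture}
\caption{An inverted quadruple with its reversed edge (bold) and its pocket (gray).}
\label{fig:inverted}
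\end{figure}

\begin{lemma}\label{lem:fan}
Every fan $U$ has the following properties.
\begin{enumerate}
\item[(i)] Let $a<b<c<d$.
If $abc$ and $bcd$ are caps, then so are $abd$ and $acd$.
If $abc$ and $bcd$ are cups, then so are $abd$ and $acd$, unless $abcd$ is inverted.
\item[(ii)] The inverted quadruples are exactly the $4$-gons of $\calD[U]$ whose pocket does not contain the outer cell.
If $abcd$ is inverted, then its pocket lies in $\Delta(a,d)$ and $v$ lies in its quarter at $ad$.
\item[(iii)] If there is no inverted quadruple, then $\calD[U]$ is f-convex.
\item[(iv)] Every hole of $\calD[U]$ is a hole of $\calD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $abd$ is a cap, then $\Delta(b,d)\subseteq\Delta(a,d)$, and if it is a cup, then $\Delta(a,d)\subseteq\Delta(a,b)\cup\Delta(b,d)$.
So if $abd$ and $bcd$ have the same type, then $acd$ has this type too.
Symmetrically, a common type of $abc$ and $acd$ is shared by $abd$.
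Therefore, if $abc$ and $bcd$ have equal types, then $abd$ and $acd$ have equal types.
It remains to exclude that the former are caps and the latter are cups.
In that case $b\in\Delta(a,c)\setminus\Delta(a,d)$ lies in the convex side $T$ of $acd$, and $v\notin T$.
Symmetrically, $c$ lies in the side of $abd$ that does not contain $v$.
But this side is contained in $T$ by convexity, so the corner $c$ of $T$ cannot be in its interior.

(ii) Let $abcd$ be inverted.
Then $c$ lies in the side $T\subseteq\Delta(a,d)$ of $abd$.
The edge $ac$ crosses $vb$, so it leaves $T$, which it can only do across $bd$.
Thus $abcd$ is a $4$-gon whose pocket lies in $T$ and hence misses the outer cell.
Conversely, suppose that the outer cell lies in the quarter at $ad$ of a $4$-gon $abcd$.
A $4$-gon through $v$ consists of $v$ and a cup, and its convex side avoids the outer cell.
So $v$ is not a vertex of $abcd$ and lies in that quarter.
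By \Cref{obs:quarter}, $b$ is between $a$ and $c$, the vertex $c$ is between $b$ and $d$, and the quadruple is inverted.

(iii) By (ii), the outer cell lies in all pockets.

(iv) A hole of $\calD[U]$ contains no inverted quadruple, as $v$ would be an interior vertex.
So the convex sides of its triangles avoid the outer cell.
They are therefore covered by sides $\Delta(x,y)$ and contain no vertex outside $U$.
\end{proof}

We refer to the next four rules simply as (a)--(d).
When applying them, note that all vertices in the pocket of an inverted quadruple $abcd$ lie strictly between $a$ and $d$ and differ from $b$ and $c$.

\begin{lemma}\label{lem:rules}
Let $abcd$ be an inverted quadruple of a fan, with pocket $F$.
\begin{enumerate}
\item[(a)] The triple $ayd$ is a cap whenever $a<y<d$.
\item[(b)] If $xyz$ is a cap with $y\in\{a,b,c,d\}$ and $x,z\notin F$, then $x\leq a$, $d\leq z$, and $xbcz$ is inverted.
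\item[(c)] If $xaz$ is a cap, then $(x,b,c,\max\{z,d\})$ is inverted.
If $xdz$ is a cap, then $(\min\{x,a\},b,c,z)$ is inverted.
\item[(d)] Every reversed edge incident to $b$ or $c$ has both end-vertices in the interval $[a,d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $y\notin\Delta(a,d)$, so $v,y\notin F$, and yet $vy$ crosses $ad$ and meets $F$.

(b) The triangle $vxz$ avoids $F$, and the boundary point $y$ of $F$ is interior to $\Delta(x,z)$.
Hence $\Delta(x,z)$ contains the closure of $F$.
This gives $x\leq a$ and $d\leq z$, and it shows that $xbz$ and $xcz$ are caps.
These two inequalities fail for the end-vertices of the triples $xbc$ and $bcz$, which are therefore cups.

(c) Let $xaz$ be a cap.
If $z\geq d$, apply (b).
If $z<d$, then $azd$ is a cap by (a), so $xad$ is a cap by \Cref{lem:fan}(i), and again (b) applies.
The second statement is symmetric.

(d) If $wz$ is reversed with $w\in\{b,c\}$ and $z>d$, then $wdz$ is a cap by (a), contrary to (b).
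The case $z<a$ is symmetric.
\end{proof}

A subset of a fan is \emph{independent} if no two of its vertices are joined by a reversed edge.

\begin{lemma}\label{lem:independent}
If $\calD$ has no $6$-hole, then every independent subset of a fan has at most $29$ vertices.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent set; it contains $v$.
Suppose that some $z\notin I$ lies in $\Delta(x,y)$ for $x<y$ in $I$.
Then $xzy$ is a cap, and a reversed edge joins $z$ to some $w\in I$.
By (c), two of $x,y,w$ are joined by a reversed edge, a contradiction.
So $I$ is a fan.
It has no inverted quadruple, and the bound follows from \Cref{lem:fan}(iii), (iv), and \Cref{thm:known}.
\end{proof}

\subparagraph{Finding Large Fans.}
The pocket $F$ of a $4$-gon $Q$ is \emph{one-sided} if there are pockets disjoint from $F$ and all of them lie in the same quarter of $Q$.

\begin{lemma}[Key lemma]\label{lem:key}
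Every convex drawing of $K_n$ has a fan with at least $n/2+1$ vertices.
More precisely:
\begin{enumerate}
\item[(i)] If no two pockets are disjoint, then there is such a fan without inverted quadruples.
\item[(ii)] If $F$ is a one-sided pocket, then $V\setminus F$ is a fan with outer cell $F$ whose last vertex belongs to no inverted quadruple.
\item[(iii)] If some two pockets are disjoint, then there are disjoint one-sided pockets $F$ and $G$ such that at least six vertices lie in neither of them and the fan $V\setminus G$ has only one reversed edge.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the other three, since in (iii) we have $|V\setminus F|+|V\setminus G|\geq n+6$.

(i) Fix any vertex $v$, and consider intervals in the clockwise order around $v$.
Call $(x,y)$ \emph{large} if $\Delta(x,y)$ contains a pocket.
If no pair $x<y$ of an interval is large, then all these sides $\Delta(x,y)$ are convex.
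The interval then forms a fan with $v$, which has no inverted quadruple by \Cref{lem:fan}(ii).
So we are done if there is no large pair at all.

Call $(x,y)$ \emph{free} if $\Delta(x,y)$ is disjoint from some pocket.
By assumption a free pair is not large, so $\Delta(x,y)$ is convex.
If $(x,y)$ is free and $z$ lies between $x$ and $y$, then $(x,z)$ and $(z,y)$ are free as well.
Indeed, either both sides are contained in $\Delta(x,y)$, or $vz$ crosses $xy$ and their union is the convex side of the $4$-gon $vxzy$.

Now choose a large pair $(y,x)$ for which the interval $[y,x]$ is shortest.
Then $[y,x]\setminus\{x\}$ contains no large pair.
Neither does $[x,y]$, because $(x,y)$ is free.
The sizes of the two resulting fans add up to $n+2$.

(ii) Let $F$ be the pocket of $pqrs$, with all pockets disjoint from $F$ in the quarter at $ps$.
None of them has $q$ or $r$ on its boundary.
The set $F$ is a cell of $\calD[V\setminus F]$.
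Cut the order around $q$ at this cell.
After reversing the labels $p,q,r,s$ if necessary, $r$ is the last vertex.
With $q$ as the apex, each $\Delta(x,y)$ with $x<y$ is disjoint from $F$.
It is convex, since otherwise it would contain a pocket with $q$ on its boundary.
So $V\setminus F$ is a fan.
The pocket of an inverted quadruple is disjoint from $F$, so the quadruple does not contain $r$.

(iii) Among the pockets that are disjoint from some pocket, let $G$ be inclusion-maximal, and let $F$ be a pocket disjoint from $G$.
Suppose that $F$ or $G$ is not one-sided.
Then \Cref{lem:merge} gives a pocket that contains $F\cup G$ and is disjoint from a third pocket, contrary to maximality.
So both are one-sided.

Label the $4$-gon of $G$ as $pqrs$, as in (ii).
Then $q$, $r$, and the four vertices on the boundary of $F$ are six vertices outside $F\cup G$.
Let $abcd$ be inverted in $V\setminus G$.
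As $r$ is not a head, $adr$ is a cup by (c).
The $4$-gon $qadr$ has convex side $\Delta(a,d)\cup\Delta(d,r)$, so its pocket contains $G$ and is disjoint from the pocket of $abcd$.
By maximality it equals $G$, and hence $ad=ps$.
\end{proof}

\subparagraph{Covering the Reversed Edges.}
An increasing sequence $x_1,\dots,x_k$ in a fan is a \emph{cap} or a \emph{cup} if all its triples are.
By \Cref{lem:fan}(i) and induction, it is a cap if its consecutive triples are caps.
It is a cup if its consecutive triples are cups and it contains no inverted quadruple.
A cap or cup together with $v$ induces a pseudolinear drawing, by \Cref{lem:fan}(iii) applied to that subdrawing.
Its triples are oriented like those of a straight-line cap or cup with $v$ far above.
Thus a cup forms a $(k+1)$-gon with $v$.
A cap is a $k$-gon, and $\Delta(x_1,x_k)$ is subdivided into its convex side and the sides $\Delta(x_i,x_{i+1})$.
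An edge within this convex side cannot cross $vx_{k-1}$, so \Cref{lem:amrs} gives the following.

\begin{observation}\label{obs:cap}
The interior vertices of a cap $x_1,\dots,x_k$ with $k\geq4$ are the vertices in $\Delta(x_1,x_k)$ that lie in no $\Delta(x_i,x_{i+1})$.
If $y$ is an interior vertex and $y<x_{k-1}$, then $yx_{k-1}x_k$ is a cap.
\end{observation}

For the next two lemmas, assume that $\calD$ has no $6$-hole.
Let $F$ be a one-sided pocket and let $U=V\setminus F$ be the fan from \Cref{lem:key}(ii), with apex $v$ and last vertex $r$.
By \Cref{thm:known} there is no $9$-gon, so \emph{$U$ contains no cup with eight vertices}.

\begin{lemma}\label{lem:biclique}
There are no sets $A,B\subseteq U\setminus\{v\}$, each with at least five vertices, such that $A$ precedes $B$ and all edges between $A$ and $B$ are reversed.
\end{lemma}

\begin{proof}
Suppose that $(A,B)$ is an inclusion-maximal such pair.
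Let $a=\max A$ and $d=\min B$, and let $abcd$ be inverted.
Consider the sequences $A,b,c,r$ and $b,c,B,r$, each with at least eight vertices.
By (d), and since $r$ is not a head, an inverted quadruple in either sequence would lie within $A$ or within $B$.
Its witnesses would then have reversed edges to the other set, contrary to (d).
So there is no such quadruple, and each sequence has a consecutive triple that is a cap.
The consecutive triples that contain $b$ or $c$ are cups by (b), and the last triple of $b,c,B,r$ is a cup by (c).
Hence there are caps $x_1x_2x_3$ and $z_1z_2z_3$ of consecutive elements of $A$ and of $B$, respectively.

By (a), also $x_2x_3z_1$ and $x_3z_1z_2$ are caps, so these six vertices form a cap.
It is not a hole, so it has an interior vertex $y$.
By (a), $y$ is not between $x_3$ and $z_1$.
We treat the case $x_1<y<x_3$, the other being symmetric; note that $y\notin A$.
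For each $z\in B$, rule (a) shows that $x_1x_2x_3z$ is a cap and that $y\in\Delta(x_1,z)$.
By \Cref{obs:cap}, $y$ is an interior vertex of this cap and $yx_3z$ is a cap.
So $yz$ is reversed by (c).
Thus $y$ can be added to $A$, a contradiction.
\end{proof}

Since some pocket is disjoint from $F$, the fan $U$ has a reversed edge.
Let $a_1b_1c_1d_1$ be an inverted quadruple with $d_1$ as small as possible and, subject to this, $a_1$ as large as possible.

\begin{lemma}\label{lem:cover}
There is a set $C$ of at most seven vertices that meets every reversed edge whose tail lies strictly between $a_1$ and $d_1$.
\end{lemma}

\begin{proof}
Let $a_1=x_0<x_1<x_2<\cdots$ be the tails in $[a_1,d_1)$, and let $N_i$ be the set of vertices $z>d_1$ for which $x_iz$ is reversed.
For $i\geq1$, the choice of $a_1$ and $d_1$ implies that every reversed edge with tail $x_i$ has its head in $N_i$.
We claim that $N_j\subseteq N_i$ for $i<j$.

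Let $z\in N_j$.
Then $x_jd_1z$ is a cap by (a), so $z\in N_0$ by (c).
This settles $i=0$.
For $i\geq1$ choose $z'\in N_i\subseteq N_0$.
If $z'\leq z$, then (c), applied to the cap $x_ix_jz'$, gives $z\in N_i$.
So let $z'>z$.
By (a), $x_0x_izz'$ is a cap and a witness $b$ of $x_jz$ lies in $\Delta(x_0,z')$.
By (b), $bzz'$ is a cup, so $b$ is not an interior vertex of this cap by \Cref{obs:cap}.
Hence $b\in\Delta(x_i,z)$, and (b) gives $z\in N_i$.
This proves the claim.

If $x_4$ does not exist, let $C$ consist of the $x_i$ with $i\geq1$.
Otherwise \Cref{lem:biclique} with $A=\{x_0,\dots,x_4\}$ gives $|N_4|\leq4$, and we take $C=\{x_1,x_2,x_3\}\cup N_4$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:6holes}]
Assume that $\calD$ has no $6$-hole; we show $n\leq61$.
If no two pockets are disjoint, then \Cref{lem:key}(i) and \Cref{lem:independent} give $n\leq56$.
Otherwise there is a one-sided pocket by \Cref{lem:key}(iii).
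Choose one, $F$, that contains the least number $\mu$ of vertices, and let $U$, $v$, $r$, $a_1b_1c_1d_1$, and $C$ be as above.
Then $n=|U|+\mu$.
Let $a_2b_2c_2d_2$ be an inverted quadruple with $a_2$ as large as possible and, subject to this, $d_2$ as small as possible.

We first check that the pocket $F_i$ of $a_ib_ic_id_i$ is one-sided for $i=1,2$, so that it contains at least $\mu$ vertices.
The outer cell $F$ lies in the quarter at $a_id_i$.
A pocket in another quarter is disjoint from $F$ and therefore belongs to an inverted quadruple of $U$.
That quarter lies in the convex side of one of the cups $a_ib_ic_i$ and $b_ic_id_i$.
So the quadruple lies in $[a_i,c_i]$ or in $[b_i,d_i]$, contrary to the choice of $a_i$ and $d_i$.

Let $P$ be the set of tails $x\leq a_1$ and $R$ the set of tails $x\geq d_1$.
Then $U\setminus(P\cup R\cup C)$ is independent, so \Cref{lem:independent} gives
\begin{equation}\label{eq:36}
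|U\setminus(P\cup R)|\leq 29+7=36.
\end{equation}

\emph{Case 1: $R$ is empty.}
The vertices before $d_1$, together with $v$ and $r$, form an independent set, as none of them is a head.
This set contains $P$, the vertices in $F_1$, and $b_1,c_1,v,r$.
Hence $|P|+\mu+4\leq29$, and $n\leq36+|P|+\mu\leq61$.

\emph{Case 2: $R$ is not empty}, that is, $d_1\leq a_2$.
The set in~\eqref{eq:36} contains the vertices in $F_1$, those in $F_2$, and the seven further vertices $b_1,c_1,b_2,c_2,d_2,v,r$.
So $2\mu+7\leq36$ and $\mu\leq14$.
It suffices to prove $|P|\leq5$ and $|R|\leq6$, since then $n\leq36+5+6+14=61$.

We need the following fact:
\begin{equation}\label{eq:star}
\text{if $abcd$ is inverted, $t\leq a$ is a tail, and $x<t$, then $xtb$ is a cup.}
\end{equation}
Indeed, let $tz$ be reversed with $z>t$, and suppose that $xtb$ is a cap.
If $z\leq b$, then $xb$ is reversed by (c), contrary to (d).
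If $z>b$, then $t$ is the tail of an inverted quadruple with witnesses $b$ and $c$; this is trivial for $t=a$ and follows from (a) and (c) for $t<a$.
Now the cap $xtb$ contradicts (b) for that quadruple.

Suppose that $P$ or $R$ contains a cup $xyz$.
Consider, respectively, the increasing sequence
\[
x,y,z,b_1,c_1,b_2,c_2,r \qquad\text{or}\qquad b_1,c_1,x,y,z,b_2,c_2,r .
\]
Each interval $[a_i,d_i]$ contains at most three of its members, and $r$ is not a head.
So by (d) the sequence has no inverted quadruple.
The consecutive triples that contain both $b_i$ and $c_i$ are cups by (b).
The triples $yzb_1$ and $yzb_2$ are cups by~\eqref{eq:star}.
Finally $c_1xy$ is a cup, as otherwise (c) would give a reversed edge from $c_1$ to a vertex after $x\geq d_1$, contrary to (d).
We have found a cup with eight vertices, which is impossible.
Thus all triples in $P$ and all triples in $R$ are caps.

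Now suppose that $|P|\geq6$ or $|R|\geq7$, and let $x_1,\dots,x_6$ be the first six elements of that set.
They extend to a cap $x_1,\dots,x_7$.
For $R$ take the next element.
For $P$ take the head of a reversed edge with tail $x_5$; then $x_7\geq d_1>x_6$, and $x_5x_6x_7$ is a cap by (a).
The $6$-gon $x_1,\dots,x_6$ has an interior vertex $y$, which is also interior to the $7$-gon.
By \Cref{obs:cap}, $yx_6x_7$ is a cap, so $y$ is a tail by (c).
As $x_1<y<x_6$, this contradicts the choice of $x_1,\dots,x_6$.
\end{proof}

Cutting the fan from \Cref{lem:key} into intervals of $61$ vertices, and adding the apex to each, shows that every convex drawing of $K_n$ has at least $\lfloor n/122\rfloor$ distinct $6$-holes.

The key lemma also settles the conjecture on $5$-holes.
Here we use the computations reported in~\cite[Section~4]{BOSS}: for $n\leq16$, all convex drawings of $K_n$ have a $5$-hole if and only if $n\in\{11,13,14,15,16\}$.

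\begin{theorem}\label{thm:5holes}
All convex drawings of $K_n$ contain a $5$-hole if and only if $n=11$ or $n\geq13$.
In particular, $n(5)=13$.
\end{theorem}

\begin{proof}
Only $n\geq17$ remains.
If no two pockets are disjoint, then \Cref{lem:key}(i) gives an f-convex fan with at least $10$ vertices, which has a $5$-hole by \Cref{thm:known}.
Otherwise \Cref{lem:key}(ii) and (iii) give a fan with at least $(n+6)/2>11$ vertices.
Its apex and its first ten vertices form a fan with exactly $11$ vertices, which has a $5$-hole by the case $n=11$.
In both cases this is a hole of $\calD$ by \Cref{lem:fan}(iv).
\end{proof}

\section{A Convex Drawing without 6-Holes}\label{sec:lower}

In this section we show that the threshold $30$ for point sets does not carry over to convex drawings.
The sevenfold symmetry of our example was suggested by the three heptagonal layers in the $29$-point set of Overmars~\cite{Overmars}.

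\begin{proposition}\label{prop:30}
There is a drawing of $K_{30}$ by shortest arcs on the sphere that has no $6$-hole.
Hence $n(6)\geq31$.
\end{proposition}

\begin{proof}
Such a drawing is convex, and its holes are the convex spherical polygons with no vertex inside.
We measure angles in units of $2\pi/35$, so that a half-turn is $17.5$.
Let $(\varphi,h)$ be the point in direction $(\cos\varphi,\sin\varphi,h)$; it has \emph{longitude} $\varphi$ and \emph{height} $h$.
Take the north pole $p^+$, the south pole $p^-$, and four rings $A,B,C,D$ with vertices
\[
C_i=(5i,-1),\quad A_i=(5i+1,M),\quad D_i=(5i+2,-M'),\quad B_i=(5i+3,1)
\]
for $i=0,\dots,6$.
First $M$ and then $M'$ is chosen sufficiently large.
Finally $p^-$ is moved by a generic, still smaller amount.
The two \emph{clusters} $A\cup\{p^+\}$ and $D\cup\{p^-\}$ are tiny regular heptagons with their centers.
No two ring vertices have equal or opposite longitudes, and no line spanned by a cluster points towards the longitude of a vertex of another ring.
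It follows that no three vertices lie on a great circle.

For $0<\psi-\varphi<17.5$, the arc from $(\varphi,h)$ to $(\psi,h')$ has height
\[
\frac{h\sin(\psi-\theta)+h'\sin(\theta-\varphi)}{\sin(\psi-\varphi)}
\]
at longitude $\theta$.
At the intermediate integer longitudes, therefore, arcs of the types $AA$, $AB$, $AC$, $BB$ have height above $1$, and arcs of type $BC$ have height strictly between $-1$ and $1$.
Arcs of type $CC$ and arcs from $D$ to any ring have height below $-1$.

A \emph{chain} for $p^+$ in a set $X$ of ring vertices is a sequence $x_1,\dots,x_m$ in $X$, ordered by longitude and spanning less than a half-turn, such that no vertex of $X$ lies above an arc $x_ix_{i+1}$ and each inner vertex $x_i$ lies below the arc $x_{i-1}x_{i+1}$.
Chains for $p^-$ are defined with above and below exchanged.
The heights just listed leave the following chains with $m\geq2$, up to rotation.
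\begin{itemize}
\item For $p^+$ in $B\cup C$: two to four vertices of $B$, or a subsequence of $B_0C_1B_1$.
\item For $p^-$ in $A\cup B\cup C$: two to four vertices of $C$, or a subsequence of $C_0A_0B_0$ or of $C_0B_0C_1$.
\end{itemize}
Shift the longitudes so that the heptagon at the pole in question has its corners at multiples of $5$, and let $J$ be the interval of longitudes spanned by the chain.
Both lists give:
\begin{enumerate}
\item[(1)] $m\leq4$, and if $m=4$, then $J$ has length $15$ and its ends are at distance $2$ from $5\Z$;
\item[(2)] if $m=3$, then $J$ has length at least $3$ and meets $5\Z$;
\item[(3)] if $m=2$, then $J$ meets $5\Z$ or has an end at distance $2$ from $5\Z$.
\end{enumerate}

Suppose that $H$ is a $6$-hole.
It does not lie in one cluster, since any five corners of a regular heptagon surround the center.
Nor does it lie in $B\cup C$.
Otherwise, as it encloses neither pole, it spans less than a half-turn and has at most four vertices in each ring.
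So it has, say, three vertices $x,y,z\in B$ in this order and a vertex $w\in C$.
Then $y$ lies below $xz$ and above $wx$ or $wz$, contrary to convex position.

Next suppose that $H$ contains $p^+$ and meets the southern cluster.
If it contains $p^-$, then two of its vertices on the same side of $p^+p^-$ give crossing edges $p^+x$ and $p^-y$.
But these edges run along different meridians.
So the other five vertices of $H$ form a chain for $p^+$ in $A\cup B\cup C\cup D$ that contains some $D_i$.
Arcs from $D_i$ pass below all vertices of $A\cup B\cup C$ in their range.
Hence the neighbors of $D_i$ in the chain can only be $A_i$ and $B_i$, and these cannot be inner vertices.
The chain thus has at most three vertices, a contradiction.

Two cases remain: $H$ has $k\geq1$ vertices in the southern cluster and $m=6-k\geq1$ in $A\cup B\cup C$, or it has $k\geq1$ in the northern cluster and $m=6-k\geq1$ in $B\cup C$.
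As there are finitely many $6$-tuples, it suffices to exclude both in the limit where that cluster shrinks to its pole.
Arcs between the $m$ distant vertices miss the cluster, so the cluster vertices $q_1,\dots,q_k$ are consecutive on $H$, and the distant vertices form a chain with some interval $J$.
Rescale the cluster to a planar heptagon with center $o$ and corners $e_j$ in the directions $5j$.
Then $H$ becomes the unbounded convex polygon
\[
K=\operatorname{conv}\{q_1,\dots,q_k\}+\operatorname{cone}(J)
\]
with vertices $q_1,\dots,q_k$, and $K$ contains no other point of the cluster.

For $1<i<k$, the rays from $q_i$ with directions in $J$ run in the interior of $K$ and so hit no corner.
If $q_i=o$, this means that $J$ misses $5\Z$.
If $q_i$ is a corner, the rays pass between two consecutive corners, so $J$ has length at most $2.5$.
By (2), this excludes $k=3$.

Let $k\geq4$ and let $\theta$ be an end of $J$.
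Up to the symmetries of the heptagon, $\theta$ is $1$ or $2$.
With $\theta$ pointing upwards, the horizontal order of the cluster is, up to reversal,
\[
\underline{e_5},\underline{e_6},e_4,\underline{e_0},o,e_3,\underline{e_1},\underline{e_2}\quad(\theta=1),
\qquad
\underline{e_6},e_5,\underline{e_0},e_4,o,\underline{e_1},e_3,\underline{e_2}\quad(\theta=2),
\]
where the upper hull is underlined.
The path $q_1,\dots,q_k$ is the graph of a convex function with no cluster point above it, so no underlined point lies strictly between its ends.
The only candidates are $e_0,o,e_3,e_1$ for $\theta=1$ and $e_0,e_4,o,e_1$ for $\theta=2$, and the second is not convex at $o$.
Hence $k=4$, both ends of $J$ are at distance $1$ from $5\Z$, and $J$ misses $5\Z$ because $o$ is an inner vertex.
This contradicts (3).

By (1), we are left with $k=2$ and $J$ of length $15$.
The rays from the open segment $q_1q_2$ with directions in $J$ hit no corner, so they all leave the heptagon through the same edge $e$.
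If some $q_i$ is not an end of $e$, then it sees $e$ under an angle of at most $5$, which is too small.
So $e=q_1q_2$, and up to a shift by a multiple of $5$ we have $J\subseteq[-6.25,11.25]$.
The ends of $J$ are then within distance $1.25$ of $5\Z$, contrary to (1).
\end{proof}

\section{Gons and f-Convex Subdrawings}\label{sec:gons}

We now turn to the questions from~\cite{BOSS} on the largest f-convex subdrawing and the largest gon.

\begin{theorem}\label{thm:fconvex}
Every convex drawing of $K_n$ with $n\geq3$ has an f-convex subdrawing on at least $n/(4\log_2 n)$ vertices.
\end{theorem}

\begin{proof}
By \Cref{lem:key} there is a fan with $m=\lceil n/2\rceil$ vertices besides the apex; call them $1,\dots,m$ in order.
If $x$ is a tail, let $\rho(x)$ be the largest head of a reversed edge with tail $x$, and otherwise let $\rho(x)=x+1$.
By (a) and (c) of \Cref{lem:rules}, $x<y<\rho(x)$ implies $\rho(y)\leq\rho(x)$.

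Color $x$ by the pair consisting of $\lfloor\log_2(\rho(x)-x)\rfloor$ and the parity of the number of applications of $\rho$ that take $x$ to $m+1$.
As $1\leq\rho(x)-x<n/2$, there are at most $2\log_2 n$ colors.
Suppose that an inverted quadruple $abcd$ is monochromatic.
We have $\rho(a)\geq d$, and the parities exclude equality.
Hence $\rho(d)\leq\rho(a)$.
Moreover $\rho(b)\leq d$ by (d).
Therefore
\[
\rho(a)-a>(\rho(b)-b)+(\rho(d)-d),
\]
which is impossible for three numbers in one interval $[2^j,2^{j+1})$.
So no color class contains an inverted quadruple.
By \Cref{lem:fan}(iii), applied to the subdrawing induced by a largest class and the apex, this subdrawing is f-convex.
\end{proof}

Holmsen, Mojarrad, Pach, and Tardos~\cite[Theorem~1.3]{HMPT} proved that every pseudoconfiguration of $2^{k+O(\sqrt{k\log k})}$ points has $k$ points in convex position.
Applying this to the subdrawing from \Cref{thm:fconvex} costs a factor $O(k)$, which the error term absorbs.

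\begin{corollary}\label{cor:ES}
There is a constant $c$ such that every convex drawing with at least $2^{k+c\sqrt{k\log k}}$ vertices contains a $k$-gon.
\end{corollary}

The point sets of size $2^{k-2}$ from~\cite{ES60} show that the leading term of the exponent is optimal.
\Cref{thm:fconvex} is close to optimal as well.

\begin{proposition}\label{prop:sublinear}
There are convex drawings of $K_n$ in which every f-convex subdrawing has $O(n\log\log n/\log n)$ vertices.
\end{proposition}

\begin{proof}
Fix integers $k\geq3$ and $s\geq1$.
For $i=1,\dots,k^k-1$ in turn, place a \emph{block} of $sk^j$ vertices along a circle, where $k^j$ is the largest power of $k$ that divides $i$; we call $j$ its \emph{level}.
The blocks with the same level $j$ and the same value of $\lfloor i/k^{j+1}\rfloor$ form a \emph{class}.
Each class has $k-1$ blocks, and no two classes interleave on the circle.
Each of the $k$ levels has $s(k-1)k^{k-1}$ vertices, so there are $N=s(k-1)k^k$ vertices in total.
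Draw the edges between different classes as chords inside the circle, and the edges within a class outside, as mirror images of chords.

Consider five vertices.
If four of them are in one class, then the inner edges form a star; otherwise no two outer edges cross.
Either way, their subdrawing is isomorphic to one obtained from $\calC_5$ by moving zero, one, or two non-crossing chords to the other side of the $5$-cycle.
These are isomorphic to the straight-line drawings of $K_5$ with five, four, and three extreme points.
A simple drawing all of whose $5$-tuples are isomorphic to straight-line drawings is convex~\cite[Section~2]{AMRS}, so our drawing is convex.

Let $S$ induce an f-convex subdrawing, and let $b'$ and $c'$ be the first two vertices of $S$.
Their classes contribute at most $2sk^k$ vertices.
Let $a$ and $d$ be vertices of $S$ in any other class $K$.
Then at most one vertex of $S\setminus K$ lies between $a$ and $d$.
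Indeed, two such vertices $b,c$ would give $4$-gons $abcd$ and $db'c'a$ whose pockets are separated by the closed curve formed by the outer edge $ad$ and the straight chord $ad$.
An f-convex drawing has no two disjoint pockets.

If $K$ has level $j$, then the indices of two consecutive blocks of $K$ bound an open interval of length $k^j$, which we call a \emph{gap} of $K$.
A gap is \emph{empty} if no block in it meets $S$.
By the previous paragraph, if $S$ meets $t$ blocks of $K$, then $K$ has at least $t-2$ empty gaps.
So $|S\cap K|$ is at most $2|K|/(k-1)$ plus $s$ times the total length of the empty gaps of $K$.
Any two gaps are disjoint or nested, and a gap that properly contains a gap of $K$ contains all of $K$.
Hence the empty gaps of the classes that meet $S$ are pairwise disjoint, and their total length is at most $k^k$.
Altogether
\[
|S|\leq 2sk^k+\frac{2N}{k-1}+sk^k=\frac{5N}{k-1}.
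\]
Given a large $n$, take the largest $k$ with $(k-1)k^k\leq n$, so that $k=\Theta(\log n/\log\log n)$.
Choose $s$ with $n\leq N\leq2n$ and delete $N-n$ vertices.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For convex drawings we have determined the threshold for $5$-holes exactly and the size of the largest unavoidable gon asymptotically.
We have not determined $n(6)$, which lies between $31$ and $62$.
For drawings by shortest arcs on the sphere no two pockets are disjoint, so the proof of \Cref{thm:6holes} gives a $6$-hole from $57$ vertices on.
This is what one gets by applying the planar theorem to a hemisphere, and \Cref{prop:30} belongs to the same class.
A substantially better upper bound would therefore require a new idea already for point sets on the sphere.

It also remains open whether the factor $\log\log n$ between \Cref{thm:fconvex} and \Cref{prop:sublinear} can be removed.

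\end{document}
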